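\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact thresholds for bound states in straight\\
Dirichlet--Neumann waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
We determine the discrete spectrum of the Laplacian in a planar strip for the
two combinations of Dirichlet and Neumann conditions studied by Dittrich and
K\v{r}\'\i\v{z}. For every length of the Neumann overlap, the $m$-th eigenvalue
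is proved to be the only root of an explicit scalar equation. This gives all
the critical lengths at which bound states appear. In the twisted model the
first bound state appears when half of the overlap is between $0.26342$ and
$0.26343$ times the width of the strip.
\end{quote}

\section{Introduction}

A change of the boundary condition on a part of the wall can bind a particle in
a straight waveguide. The best known example is a Neumann window in a Dirichlet
strip (e.g.\ \cite{ESTV}, \cite{BEG}, \cite{N}). New eigenvalues leave the
essential spectrum whenever the length of the window passes a critical value.
These values are characterized by the presence of a threshold resonance
\cite{BEG}, and their asymptotics for long windows was studied in \cite{N}.

We consider the two systems of Dittrich and K\v{r}\'\i\v{z} \cite{DK}. The strip
$\Omega=\mathbb{R}\times(0,d)$ is divided by the lines $x=\pm\delta$, $\delta>0$,
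into the parts $\Omega_I$, $\Omega_{II}$, $\Omega_{III}$, numbered from the
left. The Dirichlet condition holds on the set
\begin{itemize}
\item[A)] $\mathcal{D}=\{(x,0)\,|\,x<-\delta\}\cup\{(x,d)\,|\,x>\delta\}$
(the twisted model),
\item[B)] $\mathcal{D}=\{(x,d)\,|\,|x|>\delta\}$,
\end{itemize}
and the Neumann condition on the rest of $\partial\Omega$. Put
$\lambda=\delta/d$. The $m$-th eigenvalue below the essential spectrum exists
when $\lambda$ exceeds a critical value $\lambda_m$. We add the superscript $A$
or $B$ when the model matters.

Theorem 3 of \cite{DK} says that $\Lambda_0=\lambda_1^A$ lies in $(0,1)$, in
contrast with $\lambda_1^B=0$. Its proof gives $0.08<\Lambda_0<0.34$, and a mode
matching computation without error control suggests the value $0.26$. For the
other critical values \cite{DK} gives $m-1\le\lambda_m\le m$. Kova\v{r}\'\i k and
Krej\v{c}i\v{r}\'\i k \cite{KK} found a simpler proof of $\Lambda_0>0$, related to
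a Hardy inequality, with a weaker bound. Borisov and Cardone \cite{BC} proved
$\frac12\lambda^B_{2m-1}\le\lambda^A_m\le\frac12\lambda^B_{2m}$ and expanded the
emerging eigenvalues in powers of $\lambda-\lambda_m$. Their coefficients are
expressed through the threshold resonance, which, like $\lambda_m$ itself, is
not known explicitly. We know of no sharper proved bounds on $\lambda_m^A$.

Here we replace these estimates by an exact answer. We construct an explicit
phase function whose level sets are the eigenvalue curves, for every $m$ and
every $\lambda>0$ (Theorem \ref{main}). It follows that
\[
0.26342<\Lambda_0<0.26343,\qquad
\bigl|\lambda_m^A-(m-1+\lambda_*)+(-1)^mCq_m\bigr|<q_m^2\quad(m\ge2),
\]
where $\lambda_*=\frac2\pi\sum_{\nu\ge2}(-1)^\nu\arcsin\frac1\nu\doteq0.207382$,
$q_m=e^{-\sqrt3\pi(m-1+\lambda_*)}$, and $C\doteq0.23019$ is given by an
infinite product. We also obtain elementary two-sided bounds for all
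eigenvalues of model A, their position relative to those of model B, and the
rate at which they leave the threshold.

Our starting point is the modified residue calculus \cite{ML}. Model B also
describes acoustic modes trapped by a plate in a channel, and Evans \cite{E}
applied this method to it for sufficiently long plates. The reduction to a
linear system with exponentially decaying coefficients, and the long-plate
approximation which results from dropping them, belong to that line of work.
The number $\Lambda_0$, however, lies in the range of short overlaps. To reach
it we evaluate the determinant of the system and prove that it defines a phase
which is regular and strictly increasing for all $\lambda>0$. The determinant
has the form of a multisoliton sum \cite{H}, and the monotonicity comes from
the algebra of reflectionless potentials of Kay and Moses \cite{KM}.

Section II turns the eigenvalue equation into a condition on the zeros of a
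meromorphic function. Section III solves this condition and draws the
consequences. Numerical values with error bounds are derived in Section IV. Two
auxiliary lemmas are proved in the Appendices.

\section{The Hamiltonian}

The Hamiltonian is the self-adjoint operator in $L^2(\Omega)$ given by the form
$\int_\Omega|\nabla u|^2$ on
$Q=\{u\in H^1(\Omega)\,|\,u\upharpoonright\mathcal{D}=0\}$. Its essential
spectrum is $[\pi^2/4d^2,\infty)$. By scaling we may and do choose
\[
d=\frac\pi2,\qquad L=2\delta=\pi\lambda ,
\]
so that the threshold equals $1$. The operator commutes with the map
$(x,y)\mapsto(-x,d-y)$ in model A and with $(x,y)\mapsto(-x,y)$ in model B. We
denote the corresponding parity by $p=\pm1$, and we put $\tau=-1$ in model A
and $\tau=1$ in model B.

Let $\mu_m(\lambda)$ be the $m$-th minimax value, that is, the $m$-th discrete
eigenvalue if it exists and $1$ otherwise. It is positive, since nonzero
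constants are not in $L^2(\Omega)$. We use the following known facts
(\cite{DK}, Section III and Appendix A; \cite{BC}, Theorems 2.1 and 2.2).
\begin{itemize}
\item[(H1)] The function $\mu_m$ is continuous and nonincreasing on
$(0,\infty)$, and $\mu_m<1$ exactly for $\lambda>\lambda_m$. Here
$m-1\le\lambda_m\le m$ and $\lambda_1^B=0<\lambda_1^A$.
\item[(H2)] If $\mu_m<1$, then this eigenvalue is simple, its eigenfunction has
parity $(-1)^{m-1}$, and $(m-1)\pi\le L\sqrt{\mu_m}\le m\pi$.
\end{itemize}

We write the energy as $k^2$, $0\le k\le1$. Throughout, $j$ is a positive odd
integer, while $n$ and $l$ belong to $\E=\{2,4,6,\dots\}$ or to
$\E_0=\E\cup\{0\}$. Put
\[
\gamma_0=ik,\qquad \gamma_\nu=\sqrt{\nu^2-k^2}\quad(\nu=1,2,\dots),\qquad
s_n=p\,\tau^{n/2}.
\]
To a sequence $b=(b_n)_{n\in\E_0}$ with $\sum n|b_n|^2<\infty$ we assign the
meromorphic function
\begin{equation}\label{F}
F(z)=\sum_{n\in\E_0}b_n\Bigl(\frac1{z-\gamma_n}
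+\frac{s_ne^{-\gamma_nL}}{z+\gamma_n}\Bigr).
\end{equation}
The operator domain is not contained in $H^2(\Omega)$ \cite{DK}, so we match
the modes in the weak sense.

\begin{lemma}\label{matching}
Let $0<k<1$. If $k^2$ is an eigenvalue with an eigenfunction of parity $p$, then
there is $b\ne0$ such that $F(\gamma_j)=0$ for all $j$. The converse holds
provided that also $F(-\gamma_j)=O(j^{-3/2})$.
\end{lemma}

\begin{proof}
Let $u\in Q$ have parity $p$. The eigenvalue equation reads
\begin{equation}\label{weak}
\int_\Omega(\nabla u\cdot\nabla\varphi-k^2u\varphi)=0,\qquad\varphi\in Q.
\end{equation}
It holds for all $\varphi=\chi(x)\cos ny$ with $n\in\E_0$,
$\chi\in C_0^\infty(-\delta,\delta)$ if and only if, in $\Omega_{II}$,
\begin{equation}\label{centre}
u=\sum_{n\in\E_0}(-1)^{n/2}u_n(x)\cos ny,\qquad
u_n=b_n\bigl(e^{\gamma_n(x-\delta)}+s_ne^{-\gamma_n(x+\delta)}\bigr).
\end{equation}
Here we used that the parity means $u_n(-x)=s_nu_n(x)$. Such a series belongs to
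$H^1(\Omega_{II})$ exactly when $\sum n|b_n|^2<\infty$.

Next put $U_j(x)=\int_0^du(x,y)\cos jy\,dy$ and $\hat\jmath=j\sin(j\pi/2)$. The
functions $\varphi=\chi(x)\cos jy$ with $\chi\in C_0^\infty(-\delta,\infty)$ lie
in $Q$ in both models. After an integration by parts in $y$, equation
(\ref{weak}) for them becomes
\begin{equation}\label{Uj}
U_j''=\gamma_j^2U_j-\hat\jmath\,u(\cdot,d)\qquad\text{on }(-\delta,\infty)
\end{equation}
in the sense of distributions. For $|x|\le\delta$, (\ref{centre}) gives
$U_j=\hat\jmath\sum_nu_n/(\gamma_j^2-\gamma_n^2)$. This series converges
uniformly together with its first derivative and solves (\ref{Uj}) on
$(-\delta,\delta)$. Moreover
\begin{equation}\label{UF}
U_j'(\delta-0)\pm\gamma_jU_j(\delta)=\hat\jmath\,F(\pm\gamma_j).
\end{equation}
The trace $u(\cdot,d)$ is square integrable and vanishes for $x>\delta$. Hence,
given (\ref{centre}), equation (\ref{Uj}) says that
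$U_j=U_j(\delta)e^{-\gamma_j(x-\delta)}$ for $x>\delta$ and that $U_j'$ is
continuous at $\delta$. The last condition is $F(\gamma_j)=0$. If $b=0$, then
all $U_j$ vanish and $u=0$. This proves the first assertion.

Conversely, let $b$ be given, and define $u$ in $\Omega_{II}$ by (\ref{centre}).
By (\ref{UF}), $U_j(\delta)=O(j^{-3/2})$. So the series
$\frac4\pi\sum_jU_j(\delta)e^{-\gamma_j(x-\delta)}\cos jy$ converges in
$H^1(\Omega_{III})$, vanishes for $y=d$, and has the same trace at $x=\delta$ as
$u$. Extending to $\Omega_I$ by parity, we get a nonzero $u\in Q$. It satisfies
(\ref{weak}) for both families of test functions above and for their mirror
images.

These functions span a dense subspace of $Q$. Indeed, points have zero capacity
in the plane, so it is enough to approximate a $\varphi\in Q$ which has bounded
support and vanishes near the two end points of $\mathcal{D}$. A partition of
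unity in $x$ splits $\varphi$ into three terms. The first is supported in
$|x|<\delta$, and its expansion in $\cos ny$ converges in $H^1$. The second is
supported in $x>-\delta$ and vanishes on the whole line $y=d$, so its expansion
in $\cos jy$ converges in $H^1$. The third is the mirror image of a function of
the second kind.
\end{proof}

\section{Bound states}

We first introduce the phase function and prove that it is monotone in $L$.
Then we show that it determines the discrete spectrum, and we estimate its
roots.

\subsection{The phase function}

For $0\le k\le1$ let
\begin{equation}\label{betaPi}
\beta(k)=\sum_{\nu=1}^\infty(-1)^{\nu-1}\arcsin\frac k\nu,\qquad
\Pi(z)=\prod_{\nu=1}^\infty\frac{2\nu}{2\nu-1}\,
\frac{\gamma_{2\nu-1}+z}{\gamma_{2\nu}+z}.
\end{equation}
For $n,l\in\E$ define
\begin{gather*}
r_n=\frac{n^2}{2\gamma_n^2\,\Pi(\gamma_n)^2},\qquad
\omega_n=\frac{\gamma_n+ik}{\gamma_n-ik}=e^{2i\arcsin(k/n)},\qquad
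c_{nl}=\Bigl(\frac{\gamma_n-\gamma_l}{\gamma_n+\gamma_l}\Bigr)^2,\\
\eps_n=r_ne^{-\gamma_nL},\qquad w_n=s_n\eps_n .
\end{gather*}
The properties of $\Pi$ which we need are collected in Lemma \ref{product} of
Appendix A. In particular $\frac12>r_2\ge r_4\ge\dots>0$. For a summable
sequence $t=(t_n)_{n\in\E}$ put
\begin{equation}\label{Z}
Z[t]=\sum_{S}\ \prod_{n\in S}t_n\prod_{n,l\in S,\ n<l}c_{nl}
=1+\sum_nt_n+\sum_{n<l}c_{nl}t_nt_l+\dots,
\end{equation}
where $S$ runs through the finite subsets of $\E$. Since $0\le c_{nl}\le1$, the
series is dominated by $\prod(1+|t_n|)$. Our basic objects are
\begin{equation}\label{Theta}
T_p(k,L)=Z[(\omega_nw_n)],\qquad\phi_p=\arg T_p,\qquad
\Theta_p(k,L)=kL+2\beta(k)+2\phi_p(k,L).
\end{equation}
The function $T_p$ is continuous on $[0,1]\times(0,\infty)$ and tends to $1$ as
$L\to\infty$, uniformly in $k$. By the next lemma it has no zeros. We take for
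$\phi_p$ the continuous branch which tends to $0$ as $L\to\infty$. As $T_p(0,L)$
is real, $\Theta_p(0,L)=0$.

We shall use that the Fredholm determinant $\det(I+M)$ of a trace class matrix
is the sum of the principal minors of $M$, and that it vanishes exactly when
$I+M$ has a nontrivial kernel (\cite{S}, Chapter 3). The minors will be given
by Cauchy's formula
\begin{equation}\label{cauchy}
\det\Bigl(\frac{2\gamma_n}{\gamma_n+\gamma_l}\Bigr)_{n,l\in S}
=\prod_{n,l\in S,\ n<l}\Bigl(\frac{\gamma_n-\gamma_l}{\gamma_n+\gamma_l}\Bigr)^2 .
\end{equation}

\begin{lemma}\label{phase}
For $0\le k\le1$ and $L>0$, the numbers $T_p$, $Z[w]$ and $Z[-w]$ are nonzero,
and
\begin{equation}\label{dL}
\frac{\partial\Theta_p}{\partial L}=k\,\frac{Z[-w]^2}{|T_p|^2}.
\end{equation}
Thus $\Theta_p$ is strictly increasing in $L$ for every $k\in(0,1]$.
\end{lemma}

\begin{proof}
Put $v_n=\sqrt{2\gamma_nr_n}$ and $K_{nl}=v_nv_l/(\gamma_n+\gamma_l)$ for
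$n,l\in\E$. We claim that $\|K\|\le1$ in $\ell^2(\E)$. Fix $n$. By Lemma
\ref{product}(ii), the function
\[
\frac{\Pi(-z)}{(z-\gamma_1)(z+\gamma_n)}
\]
is $O(N^{-3/2})$ on the circles $|z|=N+\frac12$, so its residues add up to zero.
It is regular at $\gamma_1$. By Lemma \ref{product}(i) we get, with
$h_l=\Pi(\gamma_l)/(\gamma_l-\gamma_1)>0$,
\[
\sum_{l\in\E}\frac{v_l^2h_l}{\gamma_n+\gamma_l}
=\frac{\Pi(\gamma_n)}{\gamma_n+\gamma_1}\le h_n .
\]
The Schur test with the positive sequence $(v_nh_n)$ proves the claim.

If $|t_n|\le\eps_n$ for all $n$, then $M=\diag(t_n/r_n)K$ is of trace class and
$\|M\|\le e^{-\gamma_2L}<1$. By (\ref{cauchy}), $Z[t]=\det(I+M)\ne0$. This
applies to the three numbers in question. Formula (\ref{dL}) is Lemma
\ref{wronskian} of Appendix B with $g_n=\gamma_n$, divided by $|T_p|^2$.
\end{proof}

\subsection{Existence of bound states}

Recall the constant
\[
\lambda_*=1-\frac2\pi\beta(1)=\frac2\pi\sum_{\nu=2}^\infty(-1)^\nu\arcsin\frac1\nu .
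\]

\begin{thm}\label{main}
In either model let $\lambda>0$, $m\ge1$ and $p=(-1)^{m-1}$.
\begin{itemize}
\item[(i)] A number $k\in(0,1)$ satisfies $\mu_m(\lambda)=k^2$ if and only if
\begin{equation}\label{rule}
\Theta_p(k,\pi\lambda)=m\pi .
\end{equation}
\item[(ii)] There are at least $m$ discrete eigenvalues if and only if
$\Theta_p(1,\pi\lambda)>m\pi$. Apart from $\lambda_1^B=0$, the critical value
$\lambda_m$ is the only positive solution of
\begin{equation}\label{crit}
\lambda=m-1+\lambda_*-\frac2\pi\,\phi_p(1,\pi\lambda).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
First we reduce the conditions of Lemma \ref{matching} to a linear system. Let
$0<k<1$ and
\[
G(z)=\frac{\Pi(-z)}{z-ik}.
\]
The zeros of $G$ are the points $\gamma_j$ and its poles are the points
$\gamma_n$, $n\in\E_0$. All of them are simple. By Lemma \ref{product}(ii),
$|G(z)|\asymp|z|^{-1/2}$ for large $|z|$ on the negative axis and on the circles
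$\mathcal{C}_N=\{|z|=N+\frac12\}$. By Lemma \ref{product}(i),
$\Res_{\gamma_n}G=O(n^{-1/2})$ and
\begin{equation}\label{tn}
s_ne^{-\gamma_nL}\,\frac{\Res_{\gamma_n}G}{G(-\gamma_n)}=-2\gamma_nt_n,\qquad
t_0=p\,e^{-i(kL+2\beta)},\quad t_n=\omega_nw_n\quad(n\in\E).
\end{equation}
We claim that $k^2$ is an eigenvalue of parity $p$ if and only if the system
\begin{equation}\label{system}
X_n+2\gamma_nt_n\sum_{l\in\E_0}\frac{X_l}{\gamma_n+\gamma_l}=0,\qquad n\in\E_0,
\end{equation}
has a nonzero solution in $\ell^2(\E_0)$.

Let $k^2$ be such an eigenvalue, and take $F$ from Lemma \ref{matching}. On
$\mathcal{C}_N$ we have $|F|\le\mathrm{const}\sum_n|b_n|/(1+|N-n|)$. By the
Schwarz inequality and $\sum n|b_n|^2<\infty$, the terms with $n\le N/2$
contribute $O(N^{-1}\sqrt{\ln N})$ and the others $o(N^{-1/2})$. Hence
$F/G\to0$ uniformly on $\mathcal{C}_N$. The only possible poles of $F/G$ are the
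points $-\gamma_n$, so the Cauchy integral formula gives
\begin{equation}\label{FG}
F(z)=G(z)\sum_{l\in\E_0}\frac{X_l}{z+\gamma_l},
\end{equation}
where $X_l=s_le^{-\gamma_lL}b_l/G(-\gamma_l)$. The sequence $X$ is nonzero and
decays exponentially. Comparing the residues at $\gamma_n$ in (\ref{FG}) and
using (\ref{tn}), we get (\ref{system}).

Conversely, an $\ell^2$ solution $X\ne0$ of (\ref{system}) decays exponentially,
because $t_n$ does. Define $F$ by (\ref{FG}), so that $F(\gamma_j)=0$. The sum in
(\ref{FG}) is $O(1/|z|)$ on $\mathcal{C}_N$, at the points $\gamma_n$ and at the
points $-\gamma_j$, since all of these stay away from its poles. Therefore
$F\to0$ on $\mathcal{C}_N$, $F(-\gamma_j)=O(j^{-3/2})$, and
$b_n=\Res_{\gamma_n}F=O(n^{-3/2})$. By (\ref{tn}) and (\ref{system}), the residue
$G(-\gamma_n)X_n$ of $F$ at $-\gamma_n$ equals $s_ne^{-\gamma_nL}b_n$. So $F$ has
the form (\ref{F}) with $b\ne0$, and Lemma \ref{matching} proves the claim.

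Now we compute the determinant of (\ref{system}). The rows of the matrix
$2\gamma_nt_n/(\gamma_n+\gamma_l)$ have summable $\ell^2$ norms, so it is of
trace class. By (\ref{cauchy}), the principal minors which do not contain the
index $0$ add up to $T_p$. Adding the index $0$ to a set $S\subset\E$ multiplies
the minor by $t_0\prod_{n\in S}\omega_n^{-2}$. As $w_n$ is real and
$|\omega_n|=1$, the determinant equals
\[
T_p+t_0\overline{T_p}=T_p\bigl(1+p\,e^{-i\Theta_p}\bigr).
\]
By Lemma \ref{phase}, $k^2$ is thus an eigenvalue of parity $p$ exactly when
$\Theta_p(k,L)=m'\pi$ for an integer $m'$ with $(-1)^{m'-1}=p$.

It remains to identify this integer. Along the curve $k=\sqrt{\mu_m}$,
$\lambda>\lambda_m$, the parity is $(-1)^{m-1}$ by (H2), and $m'$ is constant by
continuity. Let $L\to\infty$. By (H2), $k\to0$, so $\beta$ and $\phi_p$ tend to
zero and $kL\to m'\pi$. Then (H2) gives $m-1\le m'\le m$, and the parity forces
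$m'=m$. Conversely, if (\ref{rule}) holds, then $k^2$ is an eigenvalue of parity
$p$, and by what we have just shown its number is $m$. This proves (i).

If $\lambda_m>0$, then $\mu_m\to1$ as $\lambda\to\lambda_m+0$, so
$\Theta_p(1,\pi\lambda_m)=m\pi$. This is equation (\ref{crit}), and (ii) follows
because $\Theta_p(1,\cdot)$ is strictly increasing.

In the remaining case, $m=1$ in model B, fix $L=\pi\lambda$ and
$k\in(\sqrt{\mu_1(\lambda)},1)$. By (i) and (H1), $\Theta_p(k,L')\ne\pi$ for all
$L'\ge L$. Since $\Theta_p(k,L')\to\infty$ as $L'\to\infty$, we have
$\Theta_p(k,L)>\pi$. Hence $\Theta_p(1,L)\ge\pi$ for every $L>0$, and Lemma
\ref{phase} makes this inequality strict.
\end{proof}

\subsection{Estimates of the eigenvalues}

The term $\phi_p$ is small and has a definite sign already for
$\lambda\ge\frac14$. We shall see in Section IV that this range contains all
bound states of model A.

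\begin{thm}\label{estimates}
Let $\lambda\ge\frac14$. If $\mu_m=k^2<1$, then
\begin{equation}\label{twosided}
0<(-1)^m\tau\Bigl(\lambda k+\frac2\pi\beta(k)-m\Bigr)
<\frac{2k}\pi\,e^{-\pi\lambda\sqrt{4-k^2}} .
\end{equation}
Moreover
\begin{equation}\label{chain}
\mu_1^B\le\mu_1^A\le\mu_2^A\le\mu_2^B\le\mu_3^B\le\mu_3^A\le\mu_4^A\le\dots,
\end{equation}
and each of these inequalities is strict unless both its sides equal $1$.
\end{thm}

\begin{proof}
Let $0<k\le1$, $L\ge\pi/4$ and $\eta=\sum_{n\ge4}\eps_n$. From
$r_n\le r_2<\frac12$, $\gamma_2\ge\sqrt3$ and $\gamma_{n+2}-\gamma_n\ge2$ we get
\[
\eps_2<0.13,\qquad \eta\le\frac{\eps_2}{e^{2L}-1}<0.27\,\eps_2,\qquad
|T_p-1|\le e^{\eps_2+\eta}-1<0.2 .
\]
So in this range $\phi_p$ is the principal value of the argument. We have
$0<\im\omega_n\le\im\omega_2\le k$, and hence
$|\im\prod_{n\in S}\omega_n|\le|S|\im\omega_2$. Separating the term $S=\{2\}$ in
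(\ref{Z}), we find
\[
|\im T_p-s_2\eps_2\im\omega_2|
\le\bigl(\eps_2(e^\eta-1)+\eta(1+\eps_2)e^\eta\bigr)\im\omega_2
<0.36\,\eps_2\im\omega_2 .
\]
Together with $\re T_p>0.8$ this gives
\begin{equation}\label{sign}
0<s_2\phi_p<1.7\,k\eps_2<ke^{-\gamma_2L}.
\end{equation}
Since $s_2=(-1)^{m-1}\tau$, (\ref{twosided}) follows from (\ref{rule}).

To each member of (\ref{chain}) assign its function $\Theta_p(\cdot,L)-m\pi$,
which is negative at $k=0$. By (\ref{sign}), which also gives
$|2\phi_p|<\pi/2$, each of these functions is strictly greater on $(0,1]$ than
the next one. So if one of them vanishes at $k\in(0,1)$, the preceding one
vanishes in $(0,k)$. Theorem \ref{main}(i) finishes the proof.
\end{proof}

\begin{rem}
Thus the twist raises the levels with odd $m$ and lowers those with even $m$.
The direction of these shifts can be checked by the minimax principle on the
half-strip $x>0$, where the two models coincide. The even functions of model A
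satisfy a constraint at $x=0$, while those of model B satisfy none. The odd
functions of model B vanish at $x=0$, which is a stronger constraint than in
model A.
\end{rem}

\subsection{The critical values}

In this subsection $\gamma_n$, $r_n$, $\omega_n$, $w_n$ and $c_{nl}$ are taken at
$k=1$ unless stated otherwise.

\begin{thm}\label{critical}
Let $C=\sqrt3\,r_2/\pi$ and $q_m=e^{-\sqrt3\pi(m-1+\lambda_*)}$.
\begin{itemize}
\item[(i)] In both models and for every $m\ge2$,
\[
\lambda_m=m-1+\lambda_*+(-1)^m\tau\,Cq_m+R_m,\qquad|R_m|<q_m^2 .
\]
\item[(ii)] If $\lambda_m>0$, then as $\lambda\to\lambda_m+0$
\[
\mu_m(\lambda)=1-\frac{\pi^2}4\Bigl(\frac{Z[-w]}{Z[w]}\Bigr)^4(\lambda-\lambda_m)^2
+O\bigl((\lambda-\lambda_m)^3\bigr),
\]
where $w$ is evaluated at $L=\pi\lambda_m$ and $p=(-1)^{m-1}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Here $L=\pi\lambda_m\ge\pi$, so $h=e^{-\sqrt3L}<0.0044$. With $\eta$ as
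above,
\[
\eps_2=r_2h<\frac h2,\qquad\eta\le\frac{e^{-\sqrt{15}L}}{2(1-e^{-2L})}<0.14\,h^2 .
\]
Hence $|T_p-1-s_2\eps_2\omega_2|\le(1+\eps_2)(e^\eta-1)<0.15\,h^2$ and
$|\ln T_p-(T_p-1)|<0.13\,h^2$. As $\omega_2=e^{i\pi/3}$, we obtain
\[
|2\phi_p-s_2\sqrt3\,r_2h|<0.56\,h^2,\qquad|2\phi_p|<0.87\,h .
\]
By (\ref{crit}), $q_m=he^{-2\sqrt3\phi_p}$, so $|q_m-h|<1.52\,h^2$ and
$h<1.01\,q_m$. Consequently
\[
\pi|R_m|=|2\phi_p-s_2\sqrt3\,r_2q_m|<1.9\,h^2<\pi q_m^2 .
\]

(ii) We expand $\Theta_p$ in $\kappa=\sqrt{1-k^2}$, uniformly for $L$ near
$\pi\lambda_m$. For variable $k$ we have $\gamma_1=\kappa$, while for
$\nu,n\ge2$ the derivative of $\ln(\gamma_\nu+\gamma_n)$ with respect to
$\kappa^2$ is $1/(2\gamma_\nu\gamma_n)$. The alternating sum of these numbers
over $\nu$ is bounded uniformly in $n$. So $\Pi(\gamma_n)$ changes at first order
only through its factor $\kappa+\gamma_n$, and
\[
r_n(k)=r_n(1)\,e^{-2\kappa/\gamma_n}\bigl(1+O(\kappa^2)\bigr)
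\]
uniformly in $n$. The numbers $\omega_n$, $e^{-\gamma_nL}$ and $c_{nl}$ change by
factors $1+O(\kappa^2)$, also uniformly. Since
$\arcsin k=\frac\pi2-\arcsin\kappa$, it follows that
\[
kL+2\beta(k)=L+2\beta(1)-2\kappa+O(\kappa^2),\qquad
\overline{T_p(k,L)}=\mathcal{T}(2\kappa)+O(\kappa^2),
\]
where $\mathcal{T}(s)=Z[(\overline{\omega_n}\,w_ne^{-s/\gamma_n})]$.

The substitution $\gamma_n\mapsto1/\gamma_n$ leaves $c_{nl}$ unchanged and turns
$\omega_n$ into $-\overline{\omega_n}$. So Lemma \ref{wronskian} applies to
$\mathcal{T}$ with $k=1$, $g_n=1/\gamma_n$ and the weights $-w_n$. It gives
$1+2(\arg\mathcal{T})'(0)=Z[w]^2/|T_p(1,L)|^2$, that is,
\[
\Theta_p(k,L)=\Theta_p(1,L)-2\kappa\,\frac{Z[w]^2}{|T_p(1,L)|^2}+O(\kappa^2).
\]
We insert this and (\ref{dL}) into (\ref{rule}) and get
\[
\pi Z[-w]^2(\lambda-\lambda_m)-2\kappa Z[w]^2
=O\bigl(\kappa^2+(\lambda-\lambda_m)^2\bigr).
\]
The assertion follows, because $\kappa\to0$ by (H1), $Z[w]\ne0$ and
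$\mu_m=1-\kappa^2$.
\end{proof}

\begin{rem}
In both models the number of discrete eigenvalues is therefore
$\lceil\lambda-\lambda_*\rceil$, except for $\lambda$ in the intervals with end
points $\lambda_m$ and $m-1+\lambda_*$, whose lengths decrease geometrically.
For comparison, the interval
$[\frac12\lambda^B_{2m-1},\frac12\lambda^B_{2m}]$ of \cite{BC} has length tending
to $\frac12$.
\end{rem}

\section{Numerical results}

The series (\ref{Z}) converges fast enough for $\Lambda_0$ to be enclosed by a
computation which can be repeated on a pocket calculator.

\begin{thm}\label{number}
The critical value of model A satisfies $0.26342<\Lambda_0<0.26343$.
\end{thm}

\begin{proof}
We begin with the constants. We have
\[
\frac\pi2\lambda_*=1-\ln2+\frac16\Bigl(1-\frac34\zeta(3)\Bigr)
+\sum_{\nu=2}^\infty(-1)^\nu\Bigl(\arcsin\frac1\nu-\frac1\nu-\frac1{6\nu^3}\Bigr).
\]
The last series alternates and its terms decrease. Stopping at $\nu=13$ and at
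$\nu=12$, we get $0.3257552<\frac\pi2\lambda_*<0.3257555$.

By Lemma \ref{product}(iii), at $k=1$ we have
$r_n=n^2e^{\sigma_n}/(\pi\gamma_n^3)$, where
\[
\sigma_n=\sum_{\nu=1}^\infty(-1)^{\nu-1}a_\nu,\qquad
a_\nu=\int_\nu^{\nu+1}\frac{f'(x)\,dx}{f(x)+\gamma_n},\qquad f(x)=\sqrt{x^2-1}.
\]
The function $f'=(1-x^{-2})^{-1/2}$ is completely monotone for $x>1$. Hence so
are $1/(f+\gamma_n)$ and the integrand. By Bernstein's theorem,
$a_\nu=\int u^{\nu-1}d\rho(u)$ with a positive measure $\rho$ on $[0,1)$. Thus
$\sigma_n$ minus its $N$-th partial sum equals $\int(-u)^N(1+u)^{-1}d\rho$.
Replacing the partial sums by the means of neighbouring ones multiplies this
integrand by $(1-u)/2$. So after any number of such averagings, two consecutive
values still enclose $\sigma_n$. Five averagings of the partial sums with
$N=5,\dots,11$ give, for instance,
\[
0.5329250<\sigma_2<0.5329291,\qquad0.2694630<\sigma_4<0.2694647 .
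\]
In this way one finds, with errors below $2\cdot10^{-6}$,
\begin{equation}\label{rvalues}
r_2\doteq0.417518,\quad r_4\doteq0.114778,\quad r_6\doteq0.066460,\quad
r_8\doteq0.046814,\quad r_{10}\doteq0.036147 .
\end{equation}

For model A and $p=1$ we have $s_n=(-1)^{n/2}$. We approximate $T_p(1,L)$ by
\[
\tilde T=1-\eps_2\omega_2+\sum_{n=4,6,8,10}(-1)^{n/2}\eps_n\omega_n
\bigl(1-c_{2,n}\,\eps_2\omega_2\bigr),
\]
computed from the values (\ref{rvalues}), with
$\omega_n=1-2n^{-2}+2i\gamma_nn^{-2}$. The results, correct to one unit in the
last place, are as follows.
\[
\begin{array}{c|cc}
\lambda&0.26342&0.26343\\ \hline
\eps_2&0.0995793&0.0995739\\
\eps_4&0.0046547&0.0046541\\
\eps_6&0.0004969&0.0004968\\
\eps_8&0.0000657&0.0000657\\
\eps_{10}&0.0000096&0.0000096\\
\tilde T&0.9538691-0.0841889\,i&0.9538714-0.0841845\,i\\
-2\arg\tilde T&0.176065&0.176055\\
\pi(\lambda-\lambda_*)&0.176048&0.176079
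\end{array}
\]
In both cases $\prod(1+\eps_n)<1.11$, and $T_p-\tilde T$ consists of three
parts.
\begin{itemize}
\item The sets $S$ containing an index $n\ge12$ contribute at most
$1.11\,r_{10}e^{-\gamma_{12}L}/(1-e^{-2L})<2.6\cdot10^{-6}$.
\item The other omitted sets contain two indices $4\le n<l\le10$, for which
$c_{nl}<0.2$. They contribute at most
$1.11\cdot0.2\sum_{4\le n<l\le10}\eps_n\eps_l<0.7\cdot10^{-6}$.
\item The errors in (\ref{rvalues}) contribute at most
$1.11\cdot2\cdot10^{-6}\sum_ne^{-\gamma_nL}<0.7\cdot10^{-6}$.
\end{itemize}
So $|T_p-\tilde T|<4\cdot10^{-6}$. Since $L>\pi/4$, $\phi_p$ is the principal
value of the argument, and $|2\phi_p-2\arg\tilde T|<9\cdot10^{-6}$. The last two
rows of the table now show that
\[
\Theta_p(1,\pi\lambda)-\pi=\pi(\lambda-\lambda_*)+2\phi_p
\]
is negative for $\lambda=0.26342$ and positive for $\lambda=0.26343$. Theorem
\ref{main}(ii) completes the proof.
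\end{proof}

The same constants give $C\doteq0.23019$ and $q_2\doteq0.001402$. By Theorems
\ref{critical} and \ref{number}, the following table lists all the critical
values with errors below $10^{-5}$.
\[
\begin{array}{c|ccc}
&m=1&m=2&m\ge3\\ \hline
\lambda_m^A&0.26342&1.20706&m-1+0.20738\\
\lambda_m^B&0&1.20770&m-1+0.20738
\end{array}
\]
At $\Lambda_0$ one has $Z[-w]\doteq1.0953$ and $Z[w]\doteq0.9046$. So for the
ground state of model A the coefficient of $(\lambda-\Lambda_0)^2$ in Theorem
\ref{critical}(ii) is about $-5.30$.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}:}
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{The infinite product}

The $\nu$-th factor of $\Pi$ in (\ref{betaPi}) is $1+O(\nu^{-2})$, locally
uniformly in $z$. So $\Pi$ is meromorphic, with simple zeros $-\gamma_j$ and
simple poles $-\gamma_n$, $n\in\E$.

\begin{lemma}\label{product}
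Let $0\le k\le1$ and $n\in\E$.
\begin{itemize}
\item[(i)] We have $\Pi(\pm ik)=e^{\pm i\beta(k)}$. The residue of $\Pi(-z)$ at
$z=\gamma_n$ is $n^2/(\gamma_n\Pi(\gamma_n))=2\gamma_nr_n\Pi(\gamma_n)$.
\item[(ii)] For large $|z|$, on the positive axis and on the circles
$|z|=N+\frac12$ with integer $N$, the ratio $|\Pi(z)|/|z|^{1/2}$ lies between
two positive constants.
\item[(iii)] The numbers $r_n$ are continuous in $k$, satisfy
$\frac12>r_2\ge r_4\ge\dots>0$, and
\[
r_n=\frac{n^2e^{\sigma_n}}{\pi\gamma_n^2(\gamma_1+\gamma_n)},\qquad
\sigma_n=\sum_{\nu=1}^\infty(-1)^{\nu-1}
\ln\frac{\gamma_{\nu+1}+\gamma_n}{\gamma_\nu+\gamma_n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first formula follows from
$\gamma_\nu\pm ik=\nu e^{\pm i\arcsin(k/\nu)}$. The products for the sine and
the cosine give
\begin{equation}\label{cot}
\Pi(z)\Pi(-z)=\frac{\pi\hat z}2\cot\frac{\pi\hat z}2,\qquad\hat z^2=z^2+k^2 .
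\end{equation}
The residue of the right hand side at $z=\gamma_n$ is $n^2/\gamma_n$.

(ii) For $k=0$ the product equals
$\Pi_0(z)=\sqrt\pi\,\Gamma(1+\frac z2)/\Gamma(\frac{1+z}2)$, which is asymptotic
to $(\pi z/2)^{1/2}$ in the half-plane $\re z\ge0$. In general
\[
\frac{\Pi(z)}{\Pi_0(z)}=\prod_{\nu=1}^\infty
\Bigl(1-\frac{\nu-\gamma_\nu}{\nu+z}\Bigr)^{(-1)^{\nu-1}},\qquad
0\le\nu-\gamma_\nu\le\frac1\nu ,
\]
and this tends to $1$ uniformly as $|z|\to\infty$ in the same half-plane. On the
left halves of the circles we use (\ref{cot}). There $\hat z=z+O(1/|z|)$ stays
away from the integers, so the modulus of the cotangent lies between two
positive constants.

(iii) Put $y_\nu=\gamma_\nu+\gamma_n$. Since $y_\nu/\nu\to1$, Wallis' formula
gives
\[
\Pi(\gamma_n)^2=\frac\pi2\,y_1\prod_{\nu=1}^\infty
\frac{y_{2\nu-1}\,y_{2\nu+1}}{y_{2\nu}^2}=\frac\pi2\,y_1e^{-\sigma_n},
\]
which is the stated formula. The sequence $\ln y_\nu$ is increasing and concave,
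so the terms of $\sigma_n$ decrease in modulus. Hence the series converges
uniformly in $k$, and $e^{\sigma_n}\le y_2/y_1$. In particular
$r_2\le8/(\pi\gamma_2^3)\le8/(3\sqrt3\,\pi)<\frac12$. Finally, every factor of
$\Pi$ increases on the positive axis and $n/\gamma_n$ does not increase with
$n$. So $r_n$ does not increase.
\end{proof}

\section{The derivative of the phase}

The following identity expresses the constancy of the Wronskian for a potential
of the Kay--Moses type \cite{KM}. We prove it because our weights have both
signs.

\begin{lemma}\label{wronskian}
Let $k\ge0$, $g_n>0$ and $w_n\in\mathbb{R}$, with $\sum(1+g_n)|w_n|<\infty$.
Define $c_{nl}$, $Z$ and $\omega_n=(g_n+ik)/(g_n-ik)$ with $g_n$ in place of
$\gamma_n$, and put $\mathcal{T}(s)=Z[(\omega_nw_ne^{-g_ns})]$ for $s\ge0$. Then
\[
k|\mathcal{T}(0)|^2+2\im\bigl(\overline{\mathcal{T}(0)}\,\mathcal{T}'(0)\bigr)
=k\,Z[-w]^2 .
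\]
\end{lemma}

\begin{proof}
By dominated convergence we may assume that there are finitely many indices and
that all $w_n\ne0$. For real $x$ introduce the matrices
\[
\mathsf{G}=\diag(g_n),\qquad W=\diag(2g_nw_ne^{-2g_nx}),\qquad
M_{nl}=\frac1{g_n+g_l},\qquad Y=W^{-1}-M,
\]
and let $\mathbf{e}$ be the column of ones, so that
$\mathsf{G}M+M\mathsf{G}=\mathbf{e}\mathbf{e}^{\top}$. By (\ref{cauchy}),
\[
T(x):=\mathcal{T}(2x)=\det\bigl(I+(\mathsf{G}-ik)^{-1}W(\mathsf{G}+ik)M\bigr),
\]
and the real function $D(x)=\det(I-WM)$ satisfies $D(0)=Z[-w]$.

For large $x$ the matrix $Y$ is invertible. Put $\xi=Y^{-1}\mathbf{e}$. The
identity
\[
\mathsf{G}-ik+W(\mathsf{G}+ik)M=(I-WM)(\mathsf{G}-ik)+W\mathbf{e}\mathbf{e}^{\top}
\]
shows that $T=DJ$, where $J=1+\mathbf{e}^{\top}(\mathsf{G}-ik)^{-1}\xi$. Let
primes now denote derivatives in $x$. We have
$Y'=2\mathsf{G}W^{-1}=\mathsf{G}Y+Y\mathsf{G}+\mathbf{e}\mathbf{e}^{\top}$ and
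$Y''\xi=2\mathsf{G}Y'\xi=-2\mathsf{G}Y\xi'$. Differentiating $Y\xi=\mathbf{e}$
twice, we therefore get
\[
\xi''+2\mathsf{G}\xi'=V\xi,\qquad V=-2\,\mathbf{e}^{\top}\xi'\in\mathbb{R},
\]
and so
\[
J''+2ikJ'=\mathbf{e}^{\top}(\mathsf{G}-ik)^{-1}
\bigl(V\xi-2(\mathsf{G}-ik)\xi'\bigr)=VJ .
\]
Thus $\psi=e^{ikx}J$ solves the real equation $\psi''=(V-k^2)\psi$, and
$\im(\overline\psi\psi')=k|J|^2+\im(\overline JJ')$ is constant. Letting
$x\to\infty$ we see that the constant is $k$. Multiplication by $D^2$ gives
$k|T|^2+\im(\overline TT')=kD^2$ for large $x$. Both sides are real analytic on
$\mathbb{R}$, so the equality also holds at $x=0$.
\end{proof}

\end{document}
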